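# An elementary proof of the maximal deviation theorem for quantile curves of nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous confidence bands for the quantile curves of a locally stationary time series rest on a Gumbel limit due to Zhou (2010). We give a short proof that uses neither chaining nor a strong invariance principle. Bernstein's inequality and convexity linearize the estimate, and one Gaussian interpolation determines the law of its maximum. No assumption on conditional densities is needed, and much smaller bandwidths are allowed. We impose geometric contraction on the indicator process, as the original proof does. A counterexample shows that the weaker condition printed in the original statement does not suffice.

## 1. Introduction

A simultaneous confidence band lets one decide whether a nonparametric fit is compatible with a proposed curve. Calibrating the band requires the law of the largest estimation error; see Bickel and Rosenblatt (1973) for densities, and Eubank and Speckman (1993) and Wu and Zhao (2007) for mean functions. This paper concerns quantile curves in the model

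$$X_i=G(i/n,\mathcal F_i),\qquad i=1,\dots,n,$$

where $\mathcal F_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$, the $\varepsilon_i$ are i.i.d., and $G$ is measurable.

Theorem 1 of Zhou (2010) gives a Gumbel limit for the maximal deviation of the local linear quantile estimate in this model. Its proof draws on two substantial theories. One is the uniform Bahadur representation of Zhou and Wu (2009), which is sharpened and supplemented by two further chaining estimates. The other is the strong invariance principle of Wu and Zhou (2011), which is extended and then combined with summation by parts. Later work on related models also pairs a Bahadur representation with a Gaussian approximation scheme; see Wu and Zhou (2018), Dhar and Wu (2020) and Karmakar, Richter and Wu (2022).

Gaussian comparison of maxima offers a way around strong approximation. Chernozhukov, Chetverikov and Kato (2013, 2014) developed it for independent data and applied it to kernel statistics. Versions for time series include Zhang and Cheng (2014), Zhang and Wu (2017) and Jirak, Peer and Wu (2026). These general theorems have long proofs, and we do not invoke them.

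Our argument exploits the boundedness of the quantile score. After its memory is cut at lag $\log^2 n$, the score obeys Bernstein's inequality, and a union bound over a single grid replaces chaining. Boundedness also reduces the Gaussian comparison to a short Taylor expansion, without blocks, truncation or anti-concentration. Beyond textbook facts, we quote only the classical extreme value theorem for stationary Gaussian processes, on which the original proof also relies.

The devices themselves are known. Finite-memory approximation is standard in the framework of Wu (2005); see Liu and Lin (2009). The convexity step is in the tradition of Pollard (1991) and Hjort and Pollard (1993). Our test function is a function of the smooth maximum of Chatterjee (2005), whose stability under small shifts was exploited by Chernozhukov, Chetverikov and Kato (2013). Interpolation under local dependence appears in Röllin (2013) and in Zhang and Cheng (2014), whose Proposition 3.1 is the closest predecessor of Lemma 3 below.

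One hypothesis needs correction. Zhou (2010) states geometric contraction for the conditional distribution function but uses it for the indicator process. The two conditions agree in the usual models. In general they differ, and the printed statement is then false. We prove the theorem under the condition that the original proof uses.

Section 2 fixes notation. Section 3 states the theorem and the counterexample, and Section 4 proves both. The integrated squared difference test of Zhou (2010) is not treated here.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $\mathcal L^p$ norm, $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm. Positive constants $c,C$, and those implied by $O(\cdot)$, may change between occurrences. They do not depend on $n$ or on the running indices and arguments.

### 2.1. Local linear quantile estimator

Fix $\alpha\in(0,1)$. Let $\zeta_i(t)=G(t,\mathcal F_i)$ have density $f(t,\cdot)$ and $\alpha$th quantile $Q(t)$. Put $f_t=f(t,Q(t))$ and $t_i=i/n$. For a kernel $K$ and a bandwidth $b=b_n$, let $\hat Q(t)$ be the first coordinate of any minimizer of

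$$\sum_{i=1}^n\rho_\alpha\big(X_i-\beta_0-\beta_1(t_i-t)\big)\,K\Big(\frac{t_i-t}{b}\Big)\tag{1}$$

over $(\beta_0,\beta_1)$, where $\rho_\alpha(x)=x(\alpha-I\{x\le0\})$.

### 2.2. The dependence measures

Obtain $\mathcal F_k^*$ from $\mathcal F_k$ by replacing $\varepsilon_0$ with an independent copy. For a system $H(t,x,\mathcal F_i)$, set

$$\delta_H(k,p)=\sup_{t,x}\|H(t,x,\mathcal F_k)-H(t,x,\mathcal F_k^*)\|_p .$$

The system is called UGMC($p$) if $\delta_H(k,p)=O(\chi^k)$ for some $\chi\in(0,1)$. Two systems are relevant:

$$J(t,x,\mathcal F_i)=I\{\zeta_i(t)\le x\},\qquad F(t,x,\mathcal F_i)=\mathbb P(\zeta_{i+1}(t)\le x\mid\mathcal F_i).$$

The long-run variance is $\sigma^2(t)=\sum_{k\in\mathbb Z}\gamma_k(t)$, where

$$\gamma_k(t)=\operatorname{cov}\big(J(t,Q(t),\mathcal F_0),\,J(t,Q(t),\mathcal F_k)\big).$$

## 3. Main results

### 3.1. Assumptions

The labels follow Zhou (2010).

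- **(A1)** $f$ is Lipschitz on $[0,1]\times\mathbb R$, and $\inf_t f_t>0$.
- **(A2)** $\sigma$ is Lipschitz on $[0,1]$, and $\inf_t\sigma(t)>0$.
- **(A3)** For some $q\ge1$, $\|\zeta_i(s)-\zeta_i(t)\|_q\le C|s-t|$ for all $s,t\in[0,1]$.
- **(A5\*)** $J$ is UGMC(4).
- **(K1)** $K$ is a symmetric density supported on $[-1,1]$, is $\mathcal C^1$ there, and satisfies $K(\pm1)=0$.

Put $\phi=\int K^2$, $\mu_2=\int x^2K(x)\,dx$ and $\mathfrak C=\phi^{-1}\int_{-1}^1 (K')^2$.

The requirement $K(\pm1)=0$ is implicit in Zhou (2010). Without it the limiting covariance has a corner at the origin and a different centering applies [Bickel and Rosenblatt (1973)]. For the uniform kernel the centering below is not even defined.

In place of (A5\*), the original statement lists three conditions.

- **(A4)** The first three $x$-derivatives of $F$ exist and have summable dependence measures of order 4.
- **(A5)** $F$ is UGMC(4).
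- **(A6)** $\partial F/\partial x$ is uniformly bounded.

The original proof then asserts that (A5) yields (A5\*), when it verifies condition (iii) of Theorem 4 of that paper. Proposition 1 below shows that this implication can fail. We shall not need (A4) or (A6).

**Remark 1.** By Jensen's inequality, (A5\*) implies (A5). The converse holds whenever $G(t,\mathcal F_i)$ is monotone in the current innovation $\varepsilon_i$, in a direction depending only on $t$. Indeed, let $k\ge1$ and fix all innovations except $\varepsilon_k$. The events $\{G(t,\mathcal F_k)\le x\}$ and $\{G(t,\mathcal F_k^*)\le x\}$ are then nested, so

$$\mathbb E|J(t,x,\mathcal F_k)-J(t,x,\mathcal F_k^*)|=\mathbb E|F(t,x,\mathcal F_{k-1})-F(t,x,\mathcal F_{k-1}^*)|.$$

Hence $\delta_J(k,4)^4\le\delta_F(k-1,4)$. This covers time-varying linear processes and autoregressions with additive innovations. For such models Theorem 1 gives the original statement under its printed dependence conditions.

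### 3.2. Simultaneous confidence bands

Let $\mathcal T_n=[b,1-b]$ and $m^*=1/b$, and define

$$M_n=\sup_{t\in\mathcal T_n}\frac{\sqrt{nb}\,f_t}{\sqrt\phi\,\sigma(t)}\,\big|\hat Q(t)-Q(t)-\mu_2b^2Q''(t)/2\big|,$$

$$B(m^*)=\sqrt{2\log m^*}+\frac{\log\mathfrak C-2\log\pi-2\log2}{2\sqrt{2\log m^*}}.$$

**Theorem 1.** *Suppose that $Q\in\mathcal C^3[0,1]$ and that (A1)–(A3), (A5\*) and (K1) hold. If $nb/\log^{32}n\to\infty$ and $nb^7\log n\to0$, then for every $x\in\mathbb R$,*

$$\mathbb P\Big(M_n-B(m^*)\le\frac{x}{\sqrt{2\log m^*}}\Big)\to e^{-2e^{-x}}.\tag{2}$$

The statistic, the centering and the upper restriction on $b$ are those of Zhou (2010). The lower restriction there is $\sqrt n\,b/\log^5n\to\infty$, which implies ours. We have not tried to reduce the exponent 32.

**Proposition 1.** *There is a stationary process satisfying (A1)–(A6), with median $Q\equiv0$, for which the following holds. For $\alpha=1/2$, $b=n^{-1/5}$ and any kernel satisfying (K1), the probability in (2) tends to $0$ for every $x$.*

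## 4. Proofs

Put $N=nb$ and $L=\lceil\log^2n\rceil$, and take $n$ large. The bandwidth conditions give $N/L^{16}\to\infty$ and $b\le n^{-1/7}$. The density $f$ is bounded, since it is Lipschitz and integrates to one in $x$.

For $t\in\mathcal T_n$ write

$$x_i=(t_i-t)/b,\qquad w_i=w_i(t)=K(x_i),\qquad z_i=(1,x_i)^\top .$$

At most $3N$ of the $w_i$ are nonzero. Let $\mathcal G$ be an equally spaced grid in $\mathcal T_n$, including the endpoints, with mesh at most $n^{-2}$ and $O(n^2)$ points.

Let $\mathbb E_{i,k}$ denote conditional expectation given $\varepsilon_{i-k+1},\dots,\varepsilon_i$. Let $J=J(t,x,\mathcal F_i)$, and let $J'$ be the same variable with $\varepsilon_{i-j}$ resampled. Then $\mathbb E_{i,j+1}J-\mathbb E_{i,j}J=\mathbb E_{i,j+1}(J-J')$ has $\mathcal L^2$ norm at most $\delta_J(j,2)$. Summing over $j\ge k$ and using martingale convergence gives

$$\|J(t,x,\mathcal F_i)-\mathbb E_{i,k}J(t,x,\mathcal F_i)\|_2\le C\chi^k.\tag{3}$$

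This is our only use of (A5\*).

**Lemma 1.** *Let $|a_i|\le1$ be constants, at most $3N$ of them nonzero. Let $I_i$ be the indicator that $X_i$ lies in a given interval, possibly unbounded, with $\mathbb EI_i\le p$ whenever $a_i\ne0$. Then*

$$\mathbb P\Big(\Big|\sum_i a_i(I_i-\mathbb EI_i)\Big|>2L^2(\sqrt{Np}+1)\Big)\le Cne^{-cL}.$$

*Proof.* Put $\bar I_i=\mathbb E_{i,L}I_i$. By (3) and Markov's inequality, $\sum_i|I_i-\bar I_i|\le1$ outside an event of probability $Cn\chi^L$.

The $\bar I_i$ lie in $[0,1]$ and have the same means as the $I_i$, so $\sum_i\operatorname{var}(a_i\bar I_i)\le3Np$. They are independent within each residue class modulo $L$. By Bernstein's inequality, the centered sum over one class exceeds $y=L(\sqrt{Np}+1)$ in absolute value with probability at most

$$2\exp\{-y^2/(6Np+2y/3)\}\le2e^{-cL}.$$

Add the $L$ classes. ∎

The bound in Lemma 1 decays faster than any power of $n$. We may therefore apply it to polynomially many sums at once. Define

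$$S(t)=(S_1(t),S_2(t))^\top=N^{-1/2}\sum_iw_iz_i\big(\alpha-I\{X_i\le Q(t_i)\}\big),$$

$$\eta_n=\sqrt{nb^7}+L^3b+L^{7/2}N^{-1/4}=o(\log^{-1/2}n).$$

**Lemma 2.** *With probability tending to one, for all $t\in\mathcal T_n$ and all minimizers of (1),*

$$\big|\sqrt Nf_t\,\{\hat Q(t)-Q(t)-\mu_2b^2Q''(t)/2\}-S_1(t)\big|\le C\eta_n.$$

*Proof.* Parametrize the fitted values in (1) by $\theta\in\mathbb R^2$:

$$\ell_i(t,\theta)=Q(t)+\mu_2b^2Q''(t)/2+Q'(t)(t_i-t)+z_i^\top\theta/\sqrt N .$$

The criterion (1) becomes a convex function $\Lambda_t(\theta)$ with subgradient $-\Psi(t,\theta)$, where

$$\Psi(t,\theta)=N^{-1/2}\sum_iw_iz_i\big(\alpha-I\{X_i\le\ell_i(t,\theta)\}\big).$$

Let $D=\operatorname{diag}(1,\mu_2)$. We claim that, with probability tending to one,

$$|S(t)|\le CL^2,\qquad|\Psi(t,\theta)-S(t)+f_tD\theta|\le C_1\eta_n\tag{4}$$

for all $t\in\mathcal T_n$ and $|\theta|_\infty\le L^3$, where $C_1$ is a constant.

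*The mean.* Put $p=b^2+L^3/\sqrt N$. If $w_i\neq0$, Taylor's formula gives

$$d_i:=\ell_i(t,\theta)-Q(t_i)=\tfrac12b^2Q''(t)(\mu_2-x_i^2)+z_i^\top\theta/\sqrt N+O(b^3)=O(p).$$

By (A1), $\mathbb P(X_i\le\ell_i)-\alpha=f_td_i+O(pb+p^2)$. Since $K$ is Lipschitz and symmetric, Riemann sums give

$$N^{-1}\sum_iw_iz_i(\mu_2-x_i^2)=O(1/N),\qquad N^{-1}\sum_iw_iz_iz_i^\top=D+O(1/N).$$

Consequently

$$\mathbb E[S(t)-\Psi(t,\theta)]=f_tD\theta+O\big(\sqrt Nb^3+L^3b+L^6/\sqrt N\big)=f_tD\theta+O(\eta_n).$$

*On a grid.* Restrict $t$ to $\mathcal G$ and $\theta$ to a grid of mesh $n^{-2}$. There are $O(n^7)$ such pairs. Up to a nonrandom sign, $I\{X_i\le\ell_i\}-I\{X_i\le Q(t_i)\}$ is the indicator of an interval of probability $O(p)$. By Lemma 1, with probability tending to one, $S-\Psi$ is within $O(L^2\sqrt p+L^2/\sqrt N)=O(\eta_n)$ of its mean at every grid point. Since $\mathbb ES=0$, Lemma 1 with probability bound $1$ gives $|S|\le CL^2$. Thus (4) holds on the grid.

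*Off the grid.* Move $(t,\theta)$ to a nearest grid point $(t',\theta')$. Each $w_iz_i$ changes by $O(1/(nN))$. Replacing the weights therefore changes $S$ and $\Psi$ by $O(N^{-3/2})$. The term $f_tD\theta$ changes by $O(L^3/n^2)$.

If $w_i(t')\ne0$, then $\ell_i$ changes by at most $C/n$. Its indicator can change only when $|X_i-\ell_i(t',\theta')|\le C/n$. Apply Lemma 1 with probability bound $O(1/n)$. With probability tending to one, there are $O(L^2)$ such indices at every grid point. They contribute $O(L^2/\sqrt N)$ to $\Psi$. This proves (4).

*Convexity.* Assume (4), and put

$$\theta^*=(f_tD)^{-1}S(t),\qquad c_0=\mu_2\inf_tf_t,\qquad r_n=2C_1\eta_n/c_0 .$$

As $|\theta^*|=O(L^2)$, the circle $|\theta-\theta^*|=r_n$ lies in the range covered by (4). On that circle,

$$-\Psi(t,\theta)^\top(\theta-\theta^*)\ge c_0r_n^2-C_1\eta_nr_n>0.$$

Let $\theta''$ lie outside the circle, and let $\theta$ be the point at which the segment from $\theta^*$ to $\theta''$ crosses it. Then

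$$\Lambda_t(\theta'')\ge\Lambda_t(\theta)-\Psi(t,\theta)^\top(\theta''-\theta)>\Lambda_t(\theta).$$

So every minimizer lies within $r_n$ of $\theta^*$. Taking first coordinates proves the lemma. ∎

**Lemma 3.** *Let $\xi_i$ be a centered function of $\varepsilon_{i-L+1},\dots,\varepsilon_i$ with $|\xi_i|\le1$. Let $W=\sum_{i=1}^na_i\xi_i$, where the nonrandom $a_i\in\mathbb R^d$ satisfy*

$$|a_{ir}|\le C_0/\sqrt N,\qquad\sum_i|a_{ir}|\le C_0\sqrt N\qquad(1\le r\le d).$$

*Let $Z$ be a centered Gaussian vector with $|\mathbb EW_rW_s-\mathbb EZ_rZ_s|\le\Delta$ for all $r,s$. Then, for all $u\in\mathbb R$,*

$$\mathbb P\big(\max_rW_r\le u\big)\le\mathbb P\big(\max_rZ_r\le u+2/L\big)+C\big(L^4\Delta+L^8/\sqrt N+de^{-L}\big).$$

*The same holds with $W$ and $Z$ interchanged.*

*Proof.* Put $\lambda=L^2$ and

$$T(x)=\sum_re^{\lambda(x_r-u)-L},\qquad h(x)=e^{-T(x)},\qquad\pi_r(x)=e^{\lambda(x_r-u)-L}/T(x).$$

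Then

$$I\{\max_rx_r\le u\}-de^{-L}\le h(x)\le I\{\max_rx_r\le u+2/L\}+e^{-L}.$$

It therefore suffices to show that $|\mathbb Eh(W)-\mathbb Eh(Z)|\le C(L^4\Delta+L^8/\sqrt N)$.

Let $H$ be the Hessian of $h$. Direct differentiation gives

$$\sum_{r,s}|H_{rs}|\le\lambda^2(T+T^2)e^{-T}\le C\lambda^2,$$

$$|\nabla^3h\,[a,v,v']|\le\lambda^3(T+3T^2+T^3)e^{-T}\,|v|_\infty|v'|_\infty\sum_r|a_r|\pi_r .$$

Set $\kappa=4C_0L/\sqrt N$, so that $\lambda\kappa\le1$. A shift of maximum norm at most $\kappa$ changes each $\pi_r$ by a factor of at most $e^2$. Hence, if $|y-x|_\infty\le\kappa$ and $|v|_\infty\le\kappa$,

$$|a^\top(H(y)-H(x))v|\le C\lambda^3\kappa^2\sum_r|a_r|\pi_r(x).\tag{5}$$

Take $Z$ independent of the innovations, and let $Y=\sqrt\tau\,W+\sqrt{1-\tau}\,Z$ for $0<\tau<1$. Gaussian integration by parts yields

$$2\frac{d}{d\tau}\mathbb Eh(Y)=\frac1{\sqrt\tau}\sum_i\mathbb E[\xi_ia_i^\top\nabla h(Y)]-\sum_{r,s}\mathbb E(Z_rZ_s)\,\mathbb EH_{rs}(Y).\tag{6}$$

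Let $U_i=\sum_{|j-i|<L}a_j\xi_j$ and $V_i=\sum_{|j-i|<2L}a_j\xi_j$. Both have maximum norm at most $\kappa$. The variable $\xi_i$ is centered and independent of $Y-\sqrt\tau\,U_i$, so

$$\frac1{\sqrt\tau}\,\mathbb E[\xi_ia_i^\top\nabla h(Y)]=\int_0^1\mathbb E\big[a_i^\top H(Y-y\sqrt\tau\,U_i)\,U_i\xi_i\big]\,dy .$$

Using (5) twice with $x=Y$, replace the Hessian by $H(Y-\sqrt\tau\,V_i)$. This matrix is independent of $U_i\xi_i$, which may therefore be replaced by its mean $\mathbb E(U_i\xi_i)=\mathbb E(W\xi_i)$. A third use of (5) returns the Hessian to $H(Y)$. The integral thus equals

$$a_i^\top\,\mathbb EH(Y)\,\mathbb E(W\xi_i)+O\Big(\lambda^3\kappa^2\,\mathbb E\sum_r|a_{ir}|\pi_r(Y)\Big).$$

Now sum over $i$. The main terms add up to $\sum_{r,s}\mathbb E(W_rW_s)\,\mathbb EH_{rs}(Y)$. Because $\sum_r\pi_r=1$, the errors add up to $O(\lambda^3\kappa^2\sqrt N)=O(L^8/\sqrt N)$. Hence (6) is $O(L^4\Delta+L^8/\sqrt N)$. Integrate over $\tau$. ∎

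We also need the following classical fact; see Bickel and Rosenblatt (1973, Theorem A1 and Corollary A1) or Leadbetter, Lindgren and Rootzén (1983, Chapter 11).

**Gaussian extremes.** *Let $Z$ be a centered stationary Gaussian process with continuous paths. Suppose its covariance has compact support and equals $1-\mathfrak Cv^2/2+o(v^2)$ as the lag $v\to0$, with $\mathfrak C>0$. If $T,u\to\infty$ and $T\sqrt{\mathfrak C}\,e^{-u^2/2}/(2\pi)\to e^{-x}$, then*

$$\mathbb P\Big(\sup_{0\le v\le T}|Z(v)|\le u\Big)\to e^{-2e^{-x}}.\tag{7}$$

**Proof of Theorem 1.** Put

$$\xi_i=\alpha-\mathbb E_{i,L}I\{X_i\le Q(t_i)\},\qquad W(t)=\frac{1}{\sigma(t)\sqrt{\phi N}}\sum_iw_i(t)\xi_i .$$

By (3), $\sup_t|W(t)-S_1(t)/(\sqrt\phi\,\sigma(t))|=O_{\mathbb P}(n\chi^L)$. Moving $t$ to a nearest point of $\mathcal G$ changes $W(t)$ by $O(N^{-3/2})$. Lemma 2 therefore gives

$$M_n=\max_{t\in\mathcal G}|W(t)|+o_{\mathbb P}(\log^{-1/2}n).\tag{8}$$

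*The covariance.* The indicators $I\{\zeta_j(s)\le Q(s)\}$ and $I\{\zeta_j(t)\le Q(t)\}$ can differ only if

$$|\zeta_j(s)-\zeta_j(t)|>|s-t|^{1/2}\quad\text{or}\quad|\zeta_j(t)-Q(t)|\le C|s-t|^{1/2}.$$

By (A3) and the boundedness of $f$, this has probability $O(|s-t|^{1/2})$. Together with (3), this shows that

$$\mathbb E\xi_i\xi_j=\gamma_{j-i}(t_i)+O(\sqrt{L/n})\qquad(|j-i|<L).$$

For these $j$ we have $w_j(t)=w_i(t)+O(L/N)$, and for all other $j$ we have $\mathbb E\xi_i\xi_j=0$. Also $|\gamma_k(t)|\le C\chi^{|k|}$ by (3), since $\mathbb E_{k,k}J(t,x,\mathcal F_k)$ is independent of $\mathcal F_0$ for $k\ge1$. So, for $L\le i\le n-L$,

$$\sum_jw_j(t)\,\mathbb E\xi_i\xi_j=w_i(t)\sigma^2(t_i)+O\big(L^2/N+L^{3/2}/\sqrt n\big).$$

For each of the remaining $O(L)$ values of $i$, the error is $O(L)$. Moreover $\sigma^2(t_i)=\sigma(s)\sigma(t)+O(b)$ whenever $w_i(s)w_i(t)\ne0$. Multiply by $w_i(s)/(\phi N\sigma(s)\sigma(t))$ and sum over $i$. A Riemann sum gives

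$$\mathbb EW(s)W(t)=\Gamma\Big(\frac{s-t}b\Big)+O\big(L^2/N+L^{3/2}/\sqrt n+b\big),\tag{9}$$

where $\Gamma(v)=\phi^{-1}\int K(y)K(y+v)\,dy$.

*The Gaussian process.* For a standard Brownian motion $\mathbb B$, let

$$Z(v)=\phi^{-1/2}\int K(y-v)\,d\mathbb B(y)=-\phi^{-1/2}\int_{-1}^1\mathbb B(v+y)K'(y)\,dy,\qquad v\ge1.$$

This process is continuous and stationary, with covariance $\Gamma$. The covariance vanishes for $|v|\ge2$. By dominated convergence,

$$1-\Gamma(v)=\frac1{2\phi}\int\big(K(y+v)-K(y)\big)^2dy=\mathfrak Cv^2/2+o(v^2).$$

The points $t/b$, $t\in\mathcal G$, are at most $1/n$ apart. The second formula for $Z$ and Lévy's modulus of continuity, rescaled to $[0,n]$, give

$$\max_{t\in\mathcal G}|Z(t/b)|=Z_n^*+O_{\mathbb P}\big(\sqrt{\log n/n}\big),\qquad Z_n^*:=\sup_{1\le v\le m^*-1}|Z(v)|.\tag{10}$$

*Conclusion.* Apply Lemma 3 to the vectors $(\pm W(t))_{t\in\mathcal G}$ and $(\pm Z(t/b))_{t\in\mathcal G}$. Here $d=O(n^2)$ and $\Delta$ is the error in (9), so the remainder in Lemma 3 tends to zero.

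Let $u_n=B(m^*)+x/\sqrt{2\log m^*}$. By (8) and (10), there is a nonrandom $\epsilon_n=o(\log^{-1/2}n)$ such that

$$\mathbb P(Z_n^*\le u_n-\epsilon_n)-o(1)\le\mathbb P(M_n\le u_n)\le\mathbb P(Z_n^*\le u_n+\epsilon_n)+o(1).$$

Since $m^*\le n$,

$$(u_n\pm\epsilon_n)^2/2=\log m^*+\log\big(\sqrt{\mathfrak C}/(2\pi)\big)+x+o(1).$$

By (7) with $T=m^*-2$, both bounds converge to $e^{-2e^{-x}}$. ∎

**Proof of Proposition 1.** Let $\varepsilon_i=(\nu_i,R_i)$, coded as one real variable if desired. Here $\nu_i$ is standard normal, and $R_i$ is an independent nonnegative integer with

$$\mathbb P(R_i\ge k)=c_1k^{-21/20}\quad(k\ge1),\qquad c_1\sum_{k\ge1}k^{-21/20}=\tfrac12 .$$

Set $s_i=1$ if $R_{i-k}\ge k$ for some $k\ge1$, and $s_i=-1$ otherwise. Then $\mathbb P(s_i=1)\le1/2$. Define

$$X_i=G(t,\mathcal F_i)=s_i\nu_i+\nu_{i-1}.$$

*The hypotheses hold.* The sign $s_{i+1}$ is determined by $\mathcal F_i$, and $\nu_{i+1}$ is symmetric. Hence $F(t,x,\mathcal F_i)=\Phi(x-\nu_i)$, with $\Phi$ the standard normal distribution function. This gives (A4)–(A6). Also $X_i\sim N(0,2)$ and $G$ does not depend on $t$, which gives (A1), (A3) and $Q\equiv0$.

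Given $(R_j)$, the series is centered Gaussian. The correlation of $X_i$ and $X_{i+1}$ is $s_i/2$, and correlations at larger lags vanish. Therefore

$$\gamma_1=\mathbb E\arcsin(s_0/2)/(2\pi)=\mathbb Es_0/12,\qquad\sigma^2=\tfrac14+\tfrac16\mathbb Es_0\in[\tfrac1{12},\tfrac14].$$

So (A2) holds as well.

*The limit fails.* Let $n'=\lfloor n^{19/20}\rfloor$. Since $n\,(n')^{-21/20}\to\infty$, with probability tending to one some $j\in[1,n/2]$ has $R_j\ge n'$. Condition on the whole sequence $(R_k)$ and take the first such $j$.

Then $X_{j+1},\dots,X_{j+n'}$ is a sample from the moving average $\nu_i+\nu_{i-1}$. This process satisfies (A1)–(A3) and (A5\*). It has the same marginal law as $X_i$, and its long-run variance is $5/12$.

Give this subsample the bandwidth $b'=nb/n'\sim n^{-3/20}$, which meets the conditions of Theorem 1. Its estimate at $t'\in[b',1-b']$ solves the same minimization problem as $\hat Q((j+n't')/n)$. By Theorem 1, its maximal deviation statistic $M'$ satisfies

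$$M'=(1+o_{\mathbb P}(1))\sqrt{2\log(1/b')}=\big(\sqrt{3/4}+o_{\mathbb P}(1)\big)\sqrt{2\log m^*}.$$

Comparing the two normalizations, we obtain

$$M_n\ge\frac{\sqrt{5/12}}{\sigma}\,M'\ge\big(\sqrt{5/4}+o_{\mathbb P}(1)\big)\sqrt{2\log m^*}.$$

The threshold in (2) is $(1+o(1))\sqrt{2\log m^*}$. The probability in (2) therefore tends to zero. ∎
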